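\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lf}{\mathsf f}
\newcommand{\ls}{\lesssim}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\oW}{\overline W}
\newcommand{\AH}{A\dot H^{s,\tau}_{p,q;r}}
\newcommand{\BH}{B\dot H^{s,\tau}_{p,q;r}}
\newcommand{\FH}{F\dot H^{s,\tau}_{p,q;r}}
\newcommand{\aH}{a\dot H^{s,\tau}_{p,q;r}}
\newcommand{\da}{\dot a^s_{p,q}}
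\newcommand{\df}{\dot f^s_{p,q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Explicit $\varphi$-Transform Characterizations of Besov-Hausdorff and Triebel-Lizorkin-Hausdorff Spaces and Their Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad Let $s\in\R$, $p,r\in(0,\infty)$, $q\in(0,\infty]$ and $\tau\in(0,1/r]$. The Besov-Hausdorff and Triebel-Lizorkin-Hausdorff spaces with these indices are defined by an infimum over weights subject to a Hausdorff capacity condition. For $p\in(1,\infty)$, $q\in[1,\infty)$ and $r=(\max\{p,q\})'$, Yuan, Sawano and Yang characterized them by the $\varphi$-transform, with the same infimum on the coefficient side. We extend their theorem to all the above indices and evaluate the infimum up to constants. In the Triebel-Lizorkin case the result is one integral of a function given by a recursion on dyadic cubes. In the Besov case with $p\ne q$, an extremum over one numerical sequence remains. As applications, we obtain a two-sided block decomposition, find the best exponent in the triangle inequality, and give necessary and sufficient conditions for an embedding between any two of these spaces, including all limiting cases. A special case answers a question of Yuan, Sawano and Yang on Sobolev embeddings.

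\smallskip
{\it Mathematics Subject Classification}. Primary 46E35; Secondary 42B35, 46A16.

{\it Key words and phrases}. $\varphi$-transform, Hausdorff capacity, $K$-functional, block, normability, embedding.}
\end{minipage}
\end{center}

\section{Introduction}

The Hardy-Hausdorff spaces of Dafni and Xiao \cite{dx} are preduals of $Q$ spaces. Yang and Yuan \cite{yy1,yy2} placed them in two larger scales, the Besov-Hausdorff spaces $B\dot H^{s,\tau}_{p,q}(\rn)$ and the Triebel-Lizorkin-Hausdorff spaces $F\dot H^{s,\tau}_{p,q}(\rn)$, whose duals are Besov-type and Triebel-Lizorkin-type spaces. The quasi-norms in both scales contain an infimum over all weights on the upper half-space that satisfy a capacity condition.

Yuan, Sawano and Yang \cite[Theorem 2.1]{ysy} discretized these spaces by the $\varphi$-transform of Frazier and Jawerth \cite{fj}. Characterizations by maximal functions, local means and wavelets followed in \cite{yy3,lsuyy}; see also \cite[Chapter 7]{book}. These results assume $p\in(1,\infty)$ and $q\in[1,\infty)$, and they carry the infimum over weights into the new quasi-norm. This infimum obscures basic properties of the spaces. The papers \cite{ysy,lsuyy} work with an unspecified Aoki-Rolewicz exponent. For the Sobolev embedding of Triebel-Lizorkin-Hausdorff spaces, \cite{ysy} gives a sufficient condition and a weaker necessary one, and \cite[Remark 2.3]{ysy} asks whether the latter suffices. We know of no later answer. Embeddings of the dual scales have been studied much more; see, for example, \cite{ghs} and its references. However, duality cannot decide the question, because many of the Hausdorff spaces are not locally convex.

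In this paper we extend the $\varphi$-transform theorem to all $p\in(0,\infty)$ and $q\in(0,\infty]$, allow any exponent in the capacity condition, and compute the quasi-norm of the coefficients. The same method settles both problems above.

We first fix the notation for the spaces. Let $\cD$ be the set of half-open dyadic cubes in $\rn$ and $\cD_j$ the set of those with side length $2^{-j}$. A cube $Q\in\cD$ has side length $\ell(Q)=2^{-j_Q}$, lower left corner $x_Q$ and parent $\widehat Q$. Let $\cS_\infty$ be the space of Schwartz functions with all moments zero, and $\cS'_\infty$ its dual. For a Schwartz function $\theta$, put
$$\theta_j(x)=2^{jn}\theta(2^jx),\qquad \theta_Q(x)=|Q|^{-1/2}\theta(2^{j_Q}(x-x_Q)),\qquad \widetilde\theta(x)=\overline{\theta(-x)}.$$
Throughout, $\varphi$ and $\psi$ are Schwartz functions whose Fourier transforms are supported in $\{1/2\le|\xi|\le2\}$, have no zeros in $\{3/5\le|\xi|\le5/3\}$, and satisfy $\sum_j\overline{\widehat\varphi(2^j\xi)}\widehat\psi(2^j\xi)=1$ for $\xi\ne0$.

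The Hausdorff capacity $H^d(E)$ is the infimum of $\sum_i\rho_i^d$ over all countable covers of $E$ by open balls of radii $\rho_i$. The Choquet integral is $\int g\,dH^d=\int_0^\infty H^d(\{g>z\})\,dz$. For $\omega\ge0$ on $\rn\times(0,\infty)$, let $N\omega(x)=\sup_{|y-x|<t}\omega(y,t)$.

\begin{definition}\label{d1.1}
Let $s\in\R$, $p,r\in(0,\infty)$, $q\in(0,\infty]$ and $\tau\in(0,1/r]$. Put
$$d=n\tau r\in(0,n],\qquad \frac1v=\frac1p+\frac1r.$$
A Borel function $\omega\ge0$ on $\rn\times(0,\infty)$ is \emph{admissible} if $\int(N\omega)^r\,dH^d\le1$. Let $L=\ell^q(L^p)$ if $A=B$, and $L=L^p(\ell^q)$ if $A=F$. The space $\AH$ consists of all $f\in\cS'_\infty$ such that
\begin{equation}\label{1.1}
\|f\|_{\AH}=\inf_\omega\left\|\left\{\frac{2^{js}\,\varphi_j*f}{\omega(\cdot,2^{-j})}\right\}_{j\in\Z}\right\|_L<\infty.
\end{equation}
Here $\omega$ is admissible, $\omega(\cdot,2^{-j})$ may vanish only where the $j$th numerator does, and $0/0=0$.
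\end{definition}

The spaces of \cite{yy1,yy2,ysy} are those with $p\in(1,\infty)$, $q\in[1,\infty)$ ($q>1$ if $A=F$) and $r=(\max\{p,q\})'$. We call them the \emph{original spaces} and omit $r$ from their symbols. The bound $\tau\le1/r$ is unavoidable, since $H^d$ vanishes identically for $d>n$. In Section 4 we also allow $\tau=0$. In that case we put $r=\infty$, $d=n$ and $\omega\equiv1$, so that $\AH$ is the classical space $\dot B^s_{p,q}$ or $\dot F^s_{p,q}$.

Section 2 contains the main result, the explicit $\varphi$-transform characterization (Theorem \ref{t2.1}). Its proof rests on replacing an arbitrary weight by a step weight with sparse level sets (Lemma \ref{l2.1}). In Section 3 we obtain the block decomposition and the best triangle inequality (Theorem \ref{t3.1}). In particular, for $\tau>0$, the original space $F\dot H^{s,\tau}_{p,q}$ is normable exactly when $q\le p$, and $B\dot H^{s,\tau}_{p,q}$ exactly when $q=p$. In Section 4 we classify the embeddings (Theorem \ref{t4.1}) and answer the question from \cite{ysy} (Corollary \ref{c4.1}).

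We end with some conventions. Cubes are always dyadic, and $\subset$ allows equality. Constants in $\ls$ and $\sim$ depend only on $n$, the indices and the fixed Schwartz functions. The symbol $\emb$ denotes a continuous inclusion, $\chi$ a characteristic function, and $a_+=\max\{a,0\}$. Products and powers of sequences are taken coordinatewise. For $\cP\subset\cD$, we write
$$h(\cP)=\sum_{P\in\cP}\ell(P)^d,\qquad \cT(\cP)=\{Q\in\cD:\ Q\subset P\text{ for some }P\in\cP\}.$$

\section{The $\varphi$-transform characterizations}

For a sequence $t=\{t_Q\}_{Q\in\cD}$, put
$$u_Q=|Q|^{-\frac sn-\frac12}|t_Q|,\qquad G_Q=\|\{u_P\}_{P\supset Q}\|_{\ell^q},\qquad G(t)(x)=\|\{u_Q\}_{Q\ni x}\|_{\ell^q}.$$
The classical sequence space $\da$, where $a\in\{b,f\}$, has the quasi-norm $\|\{\sum_{Q\in\cD_j}u_Q\chi_Q\}_j\|_L$. Thus $\|t\|_{\df}=\|G(t)\|_{L^p}$. As in \cite{ysy}, the space $\aH$ is defined by \eqref{1.1} with $\sum_{Q\in\cD_j}u_Q\chi_Q$ as the $j$th numerator. We also write
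$$S_\theta f=\{\langle f,\theta_Q\rangle\}_{Q\in\cD},\qquad T_\theta t=\sum_{Q\in\cD}t_Q\theta_Q.$$
The following functional will replace the infimum over weights.

\begin{definition}\label{d2.1}
Let $\mu=\{\mu_Q\}_{Q\in\cD}$ be nonnegative and finitely supported, and let $z>0$. Put $K_Q(z)=0$ if $\mu_P=0$ for all $P\subset Q$. For the other cubes, working upward, put
\begin{equation}\label{2.1}
K_Q(z)=\min\Big\{z\,\ell(Q)^d,\ \mu_Q+\sum_{P:\,\widehat P=Q}K_P(z)\Big\}.
\end{equation}
Let $K(z,\mu)$ be the value of $\sum_{Q\in\cD_j}K_Q(z)$ for all sufficiently negative $j$, and let
$$\cN(\mu)=\left(\int_0^\infty z^{-v/r}K(z,\mu)\,\frac{dz}z\right)^{1/v}.$$
For a finitely supported sequence $t$, define
$$[t]_0=\begin{cases}
\cN\big(\{|Q|(G_Q^p-G_{\widehat Q}^p)\}_Q\big)&\text{if }A=F,\\[3pt]
\inf_\zeta\cN\big(\{|Q|(u_Q/\zeta_{j_Q})^p\}_Q\big)&\text{if }A=B,\ q\le p,\\[3pt]
\sup_\zeta\cN\big(\{|Q|(\zeta_{j_Q}u_Q)^p\}_Q\big)&\text{if }A=B,\ q>p.
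\end{cases}$$
Here $\zeta=\{\zeta_j\}_{j\in\Z}$ runs over the positive sequences in the unit ball of $\ell^w$, where $1/w=|1/p-1/q|$. For an arbitrary $t$, let $[t]=\sup\{[t\chi_\cE]_0:\ \cE\subset\cD\text{ finite}\}$.
\end{definition}

When $p=q$, the definition gives $[t]_0=\cN(\{|Q|u_Q^p\}_Q)$ for both types of spaces.

\begin{theorem}\label{t2.1}
Let $s\in\R$, $p,r\in(0,\infty)$, $q\in(0,\infty]$ and $\tau\in(0,1/r]$.

{\rm(i)} The space $\AH$ does not depend on $\varphi$. The maps $S_\varphi:\AH\to\aH$ and $T_\psi:\aH\to\AH$ are bounded, and $T_\psi S_\varphi f=f$ for every $f\in\AH$.

{\rm(ii)} For every sequence $t$, $\|t\|_{\aH}\sim[t]$. Consequently,
$$\|f\|_{\AH}\sim[S_\varphi f]\qquad\text{for every }f\in\cS'_\infty.$$
\end{theorem}

The proof uses three lemmas about a discrete class of weights. Let $\cW_d$ be the set of all sequences
\begin{equation}\label{2.2}
W_Q=\sum_{P\supset Q}\lambda_P\,\ell(P)^{-d},\qquad\text{where }\lambda_P\ge0,\quad\sum_{P\in\cD}\lambda_P\le1.
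\end{equation}
We say that $\lambda$ \emph{generates} $W$. The set $\cW_d$ is convex, and $W_{\widehat Q}\le W_Q\le\ell(Q)^{-d}$.

\begin{lemma}\label{l2.1}
Let $d\in(0,n]$ and $W\in\cW_d$. There are families $\cR_k$, $k\in\Z$, each consisting of disjoint cubes, such that $\cT_k=\cT(\cR_k)$ and $\cC_k=\cT_k\setminus\cT_{k+1}$ have the following properties.

{\rm(i)} $\cT_{k+1}\subset\cT_k$, $\{Q:W_Q>4^k\}\subset\cT_k$, and $\sum_k4^kh(\cR_k)\le3$.

{\rm(ii)} For all $s\in\R$, $p\in(0,\infty)$, $q\in(0,\infty]$ and all $t$ supported in $\bigcup_k\cT_k$,
$$\|t\|_{\df}^p\sim\sum_k\|t\chi_{\cC_k}\|_{\df}^p,$$
with constants independent of $W$.
\end{lemma}

\begin{proof}
For $z>0$, let $\cP(z)$ consist of the maximal cubes with $W_Q>z$. A cube $Q$ belongs to $\cP(z)$ exactly when $W_{\widehat Q}\le z<W_Q$. Hence
$$\int_0^\infty h(\cP(z))\,dz=\sum_Q\ell(Q)^d(W_Q-W_{\widehat Q})\le1.$$
We may therefore choose $z_i\in[4^{i-1},4^i]$ so that $\cP_i=\cP(z_i)$ satisfies $\sum_i4^ih(\cP_i)\le4/3$. Put
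$$\nu_k(Q)=\sum_{i\ge k}2^{i-k}\sum_{P\in\cP_i,\ P\subset Q}\ell(P)^d.$$
This is bounded in $Q$. Let $\cR_k$ consist of the maximal cubes $R$ with $\nu_k(R)\ge\ell(R)^d$. Every cube of $\cP_k$ satisfies this inequality, and $\nu_k\ge2\nu_{k+1}$. This gives the two inclusions in (i). Moreover,
$$\sum_k4^kh(\cR_k)\le\sum_k4^k\sum_{i\ge k}2^{i-k}h(\cP_i)=2\sum_i4^ih(\cP_i)\le3.$$
In particular $\bigcap_k\cT_k$ is empty, so the families $\cC_k$ partition $\bigcup_k\cT_k$.

To prove (ii), let $\Omega_k$ be the union of the cubes of $\cR_k$, and let $Q\in\cC_k$. Then $\nu_{k+1}(Q)<\ell(Q)^d$, and each cube of $\cR_{k+2}$ that meets $Q$ lies in $Q$. Since $d\le n$,
$$\frac{|Q\cap\Omega_{k+2}|}{|Q|}\le\sum_{R\in\cR_{k+2},\ R\subset Q}\frac{\ell(R)^d}{\ell(Q)^d}\le\frac{\nu_{k+2}(Q)}{\ell(Q)^d}\le\frac12.$$
Put $E_Q=Q\setminus\Omega_{k+2}$. By \cite[Proposition 2.7]{fj}, replacing each $\chi_Q$ by the characteristic function of a subset of $Q$ of at least half its measure gives an equivalent quasi-norm on $\df$. The function $g_k=\|\{u_Q\chi_{E_Q}\}_{Q\in\cC_k}\|_{\ell^q}$ vanishes outside $\Omega_k\setminus\Omega_{k+2}$, so at most two of the $g_k$ are nonzero at any point. Therefore
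$$\|t\|_{\df}^p\sim\big\|\,\|\{g_k\}_k\|_{\ell^q}\big\|_{L^p}^p\sim\sum_k\|g_k\|_{L^p}^p\sim\sum_k\|t\chi_{\cC_k}\|_{\df}^p.\qedhere$$
\end{proof}

We attach some notation to this lemma. Put $\oW_Q=4^k$ for $Q\in\cC_k$, and $\oW_Q=0$ outside $\bigcup_k\cT_k$. Let $\cR=\bigcup_k(\cR_k\cap\cC_k)$. For $P\in\cR_k\cap\cC_k$, let $\cC(P)=\{Q\in\cC_k:Q\subset P\}$. If $Q\in\cC_k$, the cube of $\cR_k$ containing $Q$ also lies in $\cC_k$. Hence the families $\cC(P)$ partition $\bigcup_k\cT_k$. Part (i) gives
\begin{equation}\label{2.3}
W\le4\oW,\qquad\sum_{P\in\cR}\oW_P\,\ell(P)^d\le3,\qquad\oW\le3W'\ \text{ for some }W'\in\cW_d,
\end{equation}
where $W'$ is generated by $\{\oW_P\ell(P)^d/3\}_{P\in\cR}$. Since the cubes of each $\cR_k$ are disjoint, part (ii) can be written as
\begin{equation}\label{2.4}
\|t\|_{\df}^p\sim\sum_{P\in\cR}\|t\chi_{\cC(P)}\|_{\df}^p.
\end{equation}

The next lemma compares $\cW_d$ with the admissible weights. Related enlargements of weights are used in \cite{yy1,ysy,lsuyy}.

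\begin{lemma}\label{l2.2}
{\rm(i)} For every admissible $\omega$ there is $W\in\cW_d$ such that $\omega(x,\ell(Q))^r\ls W_Q$ whenever $x\in Q$.

{\rm(ii)} For every $W\in\cW_d$ there is a positive, finite, admissible $\omega$ such that $W_Q\ls\omega(x,\ell(Q))^r$ whenever $x\in Q$, and
\begin{equation}\label{2.5}
\omega(x,t)^r\le\Big(1+\frac{|x-y|}t\Big)^{n+1}\omega(y,t)^r,\qquad\omega(x,2t)^r\le\omega(x,t)^r\le2^{n+1}\omega(x,2t)^r.
\end{equation}
\end{lemma}

\begin{proof}
(i) The sets $O_k=\{(N\omega)^r>2^k\}$ satisfy $\sum_k2^kH^d(O_k)\le2$. A ball is covered by $2^n$ cubes of comparable size. Hence each $O_k$ has a cover $\cB_k$ by disjoint cubes, with $\sum_k2^kh(\cB_k)\ls1$. Fix an integer $m$ with $2^m>\sqrt n$. Let $\cP_k$ consist of the maximal cubes $P$ such that
$$\sum_{R\in\cB_k,\ R\subset P}\ell(R)^d\ge2^{-md}\ell(P)^d.$$
Then $h(\cP_k)\le2^{md}h(\cB_k)$ and $\cB_k\subset\cT(\cP_k)$.

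Suppose that $x\in Q$ and $\omega(x,\ell(Q))^r>2^k$. Then $O_k$ contains $B(x,\ell(Q))$, and hence a subcube of $Q$ of side length $2^{-m}\ell(Q)$. Either $Q$ lies in a cube of $\cB_k$, or this subcube is covered by the cubes $R\in\cB_k$ contained in $Q$. In the second case these cubes satisfy $\sum\ell(R)^d\ge(\sum|R|)^{d/n}\ge2^{-md}\ell(Q)^d$. In both cases $Q\in\cT(\cP_k)$. Thus
$$\omega(x,\ell(Q))^r\le\sum_k\ \sum_{P\in\cP_k,\ P\supset Q}2^k,$$
and the right side is a bounded multiple of an element of $\cW_d$.

(ii) We may assume $W\ne0$. With $\cR_k$ from Lemma \ref{l2.1} and $c=1/(3n+3)$, define
$$\omega(x,t)^r=c\,\sup_k\sup_{P\in\cR_k}4^k\Big(1+\frac{t+|x-x_P|}{\ell(P)}\Big)^{-n-1}.$$
This function is positive, lower semicontinuous and at most $t^{-d}$. Each term of the supremum satisfies the inequalities in \eqref{2.5}. Also $\omega(x,\ell(Q))^r\gtrsim\oW_Q\ge W_Q/4$ for $x\in Q$.

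If $|y-x|<t$, then $t+|y-x_P|\ge|x-x_P|$. So $\{(N\omega)^r>z\}$ is covered by the balls with centers $x_P$ and radii $\ell(P)(c4^k/z)^{1/(n+1)}$, where $P\in\cR_k$ and $c4^k>z$. Integration in $z$ gives
$$\int(N\omega)^r\,dH^d\le c(n+1)\sum_k4^kh(\cR_k)\le1.\qedhere$$
\end{proof}

By Lemma \ref{l2.2}, the infima over $\omega$ change by at most a constant factor if we allow only positive weights satisfying \eqref{2.5}. The lemma also gives
\begin{equation}\label{2.6}
\|t\|_{\aH}\sim\|t\|_*:=\inf_{W\in\cW_d}\|tW^{-1/r}\|_{\da}.
\end{equation}
Here and below, a nonzero number divided by zero is $\infty$.

\begin{lemma}\label{l2.3}
Let $\rho=p/r$. For every finitely supported $\mu\ge0$,
$$\cN(\mu)^p\sim\inf_{W\in\cW_d}\sum_Q\mu_QW_Q^{-\rho}.$$
\end{lemma}

\begin{proof}
Write $\mu(\cE)=\sum_{Q\in\cE}\mu_Q$. By upward induction, $K_Q(z)$ is the least value of $zh(\cP)+\mu(\cT(\{Q\})\setminus\cT(\cP))$ over all families $\cP$ of subcubes of $Q$. Indeed, the two entries in \eqref{2.1} correspond to $Q\in\cP$ and $Q\notin\cP$. A family containing a cube with $z\ell(P)^d>\mu(\cD)$ costs more than the empty family. Hence $K(z,\mu)$ is well defined, and
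\begin{equation}\label{2.7}
K(z,\mu)=\min_{\cP\subset\cD}\big\{zh(\cP)+\mu(\cD\setminus\cT(\cP))\big\}.
\end{equation}
Thus $K$ is nondecreasing in $z$, and $K(z,c\mu)=cK(z/c,\mu)$. Since $1-v/r=v/p$, both sides of the asserted equivalence are homogeneous of degree one in $\mu$. Both are finite. As $v/r=\rho/(1+\rho)$, discretizing at $z=4^{k(1+\rho)}$ gives
$$\cN(\mu)^v\sim\Sigma:=\sum_{k\in\Z}\min_\cP\big\{4^kh(\cP)+4^{-k\rho}\mu(\cD\setminus\cT(\cP))\big\}.$$

Suppose that $\sum_Q\mu_QW_Q^{-\rho}\le1$ for some $W\in\cW_d$. Take $\cP=\cR_k$ in the $k$th term. Lemma \ref{l2.1}(i) yields
$$\Sigma\le3+\sum_Q\mu_Q\sum_{k:\,4^k\ge W_Q}4^{-k\rho}\ls1.$$

Conversely, suppose that $\Sigma\le1$, and let $\cP_k$ minimize the $k$th term. Then
$$W_Q=\sum_k\ \sum_{P\in\cP_k,\ P\supset Q}4^k$$
defines an element of $\cW_d$. If $4^k>W_Q$, then $Q\notin\cT(\cP_k)$. Therefore
$$\sum_Q\mu_QW_Q^{-\rho}\ls\sum_k4^{-k\rho}\mu(\cD\setminus\cT(\cP_k))\le1.$$
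Homogeneity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.1}]
\emph{Step 1: part} (i). With \eqref{2.5} available, we can follow the method of \cite{fj}. Let $\theta$ and $\phi$ be any Schwartz functions whose Fourier transforms have compact support in $\rn\setminus\{0\}$. Let $\|f\|_\phi$ be the quantity \eqref{1.1} formed with $\phi$. We claim that
\begin{equation}\label{2.8}
\|S_\theta f\|_{\aH}\ls\|f\|_{\widetilde\theta},\qquad\|T_\theta t\|_\phi\ls\|t\|_{\aH}.
\end{equation}
Fix a positive admissible $\omega$ satisfying \eqref{2.5}, and put $\omega_j=\omega(\cdot,2^{-j})$. Fix $0<\eta<\min\{1,p,q\}$ and $D>n+\eta(n+1)/r$. Let $\mathrm{HL}$ be the Hardy-Littlewood maximal operator.

The function $g=\widetilde\theta_j*f$ has polynomial growth and spectrum in a ball of radius $C2^j$. Such functions satisfy
$$|g(x)|^\eta\ls2^{jn}\int_\rn|g(y)|^\eta(1+2^j|x-y|)^{-D}\,dy;$$
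see, for example, \cite[Appendix A]{dhr}. For $x\in Q\in\cD_j$, this and \eqref{2.5} give
$$\left(\frac{|Q|^{-1/2}|\langle f,\theta_Q\rangle|}{\omega_j(x)}\right)^\eta=\left(\frac{|g(x_Q)|}{\omega_j(x)}\right)^\eta\ls\mathrm{HL}\big((|g|/\omega_j)^\eta\big)(x).$$
The operator $\mathrm{HL}$ is bounded on $\ell^{q/\eta}(L^{p/\eta})$ and, by the Fefferman-Stein inequality, on $L^{p/\eta}(\ell^{q/\eta})$. Taking the infimum over $\omega$ proves the first estimate in \eqref{2.8}.

Since $W_Q\le\ell(Q)^{-d}$, we have $u_Q\le|Q|^{-1/p-\tau}\|t\|_*$. For $\Phi\in\cS_\infty$ and every $m$, the quantity $|\langle\theta_Q,\Phi\rangle|$ is bounded by a Schwartz seminorm of $\Phi$ times $2^{-m|j_Q|}(1+|x_Q|/\max\{1,\ell(Q)\})^{-m}$; see \cite[(2.6)]{ysy}. Thus the series $T_\theta t$ converges absolutely against each $\Phi$ and defines an element of $\cS'_\infty$.

For $Q\in\cD_i$, the function $\phi_j*\theta_Q$ vanishes unless $|i-j|\le C$, and then $|\phi_j*\theta_Q(x)|\ls|Q|^{-1/2}(1+2^i|x-x_Q|)^{-D/\eta}$. Using \eqref{2.5} again, we obtain
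\begin{align*}
\left(\frac{2^{js}|\phi_j*T_\theta t(x)|}{\omega_j(x)}\right)^\eta
&\ls\sum_{|i-j|\le C}\ \sum_{Q\in\cD_i}\frac{(u_Q/\omega_i(x))^\eta}{(1+2^i|x-x_Q|)^D}\\
&\ls\sum_{|i-j|\le C}\mathrm{HL}\Big(\Big(\sum_{Q\in\cD_i}u_Q\chi_Q/\omega_i\Big)^\eta\Big)(x).
\end{align*}
The same maximal inequalities prove the second estimate in \eqref{2.8}.

Every $f\in\cS'_\infty$ satisfies $f=T_\psi S_\varphi f$; see \cite[Lemma 2.1]{yy2}. So \eqref{2.8} gives $\|f\|_\phi\ls\|f\|_{\widetilde\varphi}$ for every $\phi$ as above. Applying this to the pair $\widetilde\varphi,\widetilde\psi$ gives $\|f\|_\phi\ls\|f\|_\varphi$. Part (i) follows. We have also shown that all the maps $S_\theta$ and $T_\theta$ are bounded.

\emph{Step 2: reduction of} (ii) \emph{to finite sequences.} Every sequence in $\cW_d$ has a subsequence converging coordinatewise to an element of $\cW_d$. To see this, choose a subsequence whose generators converge coordinatewise, and use dominated convergence in \eqref{2.2} with the majorant $\ell(P)^{-d}$. Apply this to almost optimal weights for $t\chi_{\cE_m}$, where the finite sets $\cE_m$ increase to $\cD$. Fatou's lemma then gives
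\begin{equation}\label{2.9}
\|t\|_*=\sup\{\|t\chi_\cE\|_*:\ \cE\text{ finite}\}.
\end{equation}
By \eqref{2.6}, it remains to prove $\|t\|_*\sim[t]_0$ for finitely supported $t$. Put $\rho=p/r$.

\emph{Step 3: the case $A=F$.} Let $\mu_Q=|Q|(G_Q^p-G_{\widehat Q}^p)$. If a family $\cE$ contains the parents of all its members, then telescoping along the cubes containing a given point, and integrating, gives
\begin{equation}\label{2.10}
\mu(\cE)=\|t\chi_\cE\|_{\df}^p.
\end{equation}
The supports of $\mu$ and $t$ have the same maximal cubes. So a weight $W\in\cW_d$ is positive on one of these supports exactly when it is positive on the other. For such a $W$, we use \eqref{2.10} and Lemma \ref{l2.1}(ii) to obtain
\begin{align*}
\sum_Q\mu_Q\oW_Q^{-\rho}&\sim\sum_k4^{-k\rho}\mu(\cD\setminus\cT_{k+1})
\sim\sum_k4^{-k\rho}\sum_{i\le k}\|t\chi_{\cC_i}\|_{\df}^p\\
&\sim\sum_i4^{-i\rho}\|t\chi_{\cC_i}\|_{\df}^p\sim\|t\oW^{-1/r}\|_{\df}^p.
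\end{align*}
By \eqref{2.3}, replacing $W$ by $\oW$ changes the infima in \eqref{2.6} and in Lemma \ref{l2.3} only by constant factors. Hence $\cN(\mu)\sim\|t\|_*$.

\emph{Step 4: the case $A=B$.} Put $U_j(W)^p=\sum_{Q\in\cD_j}|Q|u_Q^pW_Q^{-\rho}$, so that $\|t\|_*=\inf_W\|U(W)\|_{\ell^q}$. If $q\le p$, then $\|U\|_{\ell^q}=\inf_\zeta\|U/\zeta\|_{\ell^p}$. We interchange the two infima and apply Lemma \ref{l2.3}.

If $q>p$, then $\|U\|_{\ell^q}^p=\sup_\xi\sum_j\xi_jU_j^p$, where $\xi=\zeta^p$ runs over the nonnegative part of the unit ball of $\ell^{w/p}$. Only finitely many $j$ matter and $w/p\ge1$, so this set is compact and convex. The sum is linear in $\xi$. It is continuous and convex in $W$ on the convex set of weights that are positive on the support of $t$. The minimax theorem \cite{sion} allows us to interchange $\inf_W$ and $\sup_\xi$, and Lemma \ref{l2.3} applies again. Restricting to positive $\zeta$ does not change the supremum, by monotonicity and homogeneity. This finishes the proof.
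\end{proof}

\begin{remark}\label{r2.1}
For the original spaces, Theorem \ref{t2.1}(i) is \cite[Theorem 2.1]{ysy}. To our knowledge, part (ii) is new for these spaces as well. The quantity \eqref{2.7} is an analogue of Peetre's $K$-functional, and \eqref{2.1} is the familiar recursion for optimal pruning of a tree \cite{bfos}. By \eqref{2.7} and \eqref{2.10}, $[t]_0$ increases with $|t|$, so the supremum defining $[t]$ is an increasing limit. We do not know how to remove the extremum over $\zeta$ when $A=B$ and $p\ne q$.
\end{remark}

\begin{remark}\label{r2.2}
Let $\theta$ be the tensor product of $n$ copies of the Meyer wavelet \cite{m}. Then $\{\theta_Q\}_{Q\in\cD}$ is orthonormal, so $S_\theta T_\theta t=t$. Step 1 gives $\|T_\theta t\|_{\AH}\sim\|t\|_*$ for all finitely supported $t$. Step 1 and this remark also hold for $\tau=0$, with $\|t\|_*=\|t\|_{\da}$.
\end{remark}

\section{Block decompositions and normability}

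Let $\kappa\in(0,1]$. A quasi-normed space is \emph{$\kappa$-normable} if $\|\sum_if_i\|^\kappa\le C\sum_i\|f_i\|^\kappa$ for all finite sums, with $C$ independent of the number of terms. For $\kappa=1$, this means that the space has an equivalent norm. A sequence $b$ is a \emph{block} if, for some cube $P$, it is supported on the subcubes of $P$ and $\|b\|_{\da}\le|P|^{-\tau}$.

From now on it is convenient to use the reciprocal indices
\begin{equation}\label{3.1}
\alpha=\frac1p,\qquad\beta=\frac1q,\qquad\gamma=\frac1r,\qquad
\sigma=\begin{cases}1/q&\text{if }A=B,\\1/p&\text{if }A=F.\end{cases}
\end{equation}
Note that $n\tau=\gamma d$.

\begin{theorem}\label{t3.1}
Let the indices be as in Theorem \ref{t2.1}.

{\rm(i)} For $\kappa\in(0,1]$, the space $\AH$ is $\kappa$-normable if and only if
$$1/\kappa\ge\max\{\alpha+\gamma,\ \sigma+\gamma,\ \beta\}.$$

{\rm(ii)} Suppose that $v\le\min\{1,q\}$, as is the case for all the original spaces. Then $f\in\FH$ if and only if $f=\sum_mc_mT_\psi b_m$ in $\cS'_\infty$, with blocks $b_m$ and $\{c_m\}\in\ell^v$. Moreover, $\|f\|_{\FH}\sim\inf\|\{c_m\}\|_{\ell^v}$, where the infimum is over all such decompositions.
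\end{theorem}

Before the proof we normalize the sequence spaces and compute some examples. For $\alpha,\beta\ge0$, define the lattices $\lb(\alpha,\beta)$ and, if $\alpha>0$, $\lf(\alpha,\beta)$ by
\begin{align*}
\|y\|_{\lb(\alpha,\beta)}&=\big\|\big\{\|\{y_Q\}_{Q\in\cD_j}\|_{\ell^{1/\alpha}}\big\}_j\big\|_{\ell^{1/\beta}},\\
\|y\|_{\lf(\alpha,\beta)}&=\big\|\,\|\{|Q|^{-\alpha}y_Q\chi_Q\}_Q\|_{\ell^{1/\beta}}\big\|_{L^{1/\alpha}}.
\end{align*}
We write $\la$ for either $\lb$ or $\lf$. For a quasi-normed lattice $Y$ of sequences and $\gamma>0$, define $M_d^\gamma Y$ by
$$\|x\|_{M_d^\gamma Y}=\inf\big\{\|y\|_Y:\ y\ge0,\ W\in\cW_d,\ |x_Q|\le(\ell(Q)^dW_Q)^\gamma y_Q\text{ for all }Q\big\}.$$
Put $M_d^0Y=Y$. Then
\begin{equation}\label{3.2}
\|t\|_*=\|x\|_X,\qquad\text{where }x_Q=|Q|^{\alpha+\tau}u_Q\text{ and }X=M_d^\gamma\la(\alpha,\beta).
\end{equation}

For $\delta\in(0,n]$, we construct a Cantor system as follows. Let $\cK_0=\{[0,1)^n\}$, and form $\cK_{j+1}$ by selecting $2^{\lfloor(j+1)\delta\rfloor-\lfloor j\delta\rfloor}$ children of each cube of $\cK_j$. For $J\ge1$, write $\cK_J=\{R_1,\dots,R_N\}$, where $N=2^{\lfloor J\delta\rfloor}$, and put
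$$\cE_J^1=\cK_J,\qquad\cE_J^2=\bigcup_{i=1}^N\{Q\in\cK_{J+i}:Q\subset R_i\},\qquad\cE_J^3=\bigcup_{j=1}^J\cK_j.$$

\begin{lemma}\label{l3.1}
Let $X=M_d^\gamma\la(\alpha,\beta)$ with $\alpha>0$ and $\beta,\gamma\ge0$.

{\rm(i)} Every coordinate unit vector has quasi-norm $1$ in $X$.

{\rm(ii)} Let $\cE$ consist of $m$ cubes of prescribed sizes, placed sufficiently far apart. Then $\|\chi_\cE\|_X\sim m^{\alpha+\gamma}$ if the sizes are equal, and $\|\chi_\cE\|_X\sim m^{\sigma+\gamma}$ if they are pairwise different.

{\rm(iii)} Put $x_J^i=\{\ell(Q)^{\gamma d+\alpha\delta}\chi_{\cE_J^i}(Q)\}_Q$. Then
$$\|x_J^1\|_X\ls1,\qquad\|x_J^2\|_X\ls N^{\sigma-\alpha},\qquad\text{and, if }\delta=n,\quad\|x_J^3\|_X\ls J^\beta.$$
If $\delta\ge d$, the reverse inequalities also hold.
\end{lemma}

\begin{proof}
(i) We have $\ell(Q)^dW_Q\le1$, with equality when $W$ is generated by the unit mass at $Q$.

(ii) The weight generated by $\chi_\cE/m$ gives the upper bounds. If the cubes are far enough apart, then $\sum_{Q\in\cE,\,Q\subset P}\ell(Q)^d\le\ell(P)^d$ for every $P$. Hence $\sum_{Q\in\cE}\ell(Q)^dW_Q\le1$ for every $W\in\cW_d$. Any $y$ in the definition of $\|\chi_\cE\|_X$ is therefore at least $(m/2)^\gamma$ on at least half of $\cE$. This gives the lower bounds.

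(iii) Let $\pi$ be normalized Lebesgue measure on the union of the cubes of $\cK_{J+N}$. Then $\pi(Q)\sim\ell(Q)^\delta$ on all three families. The cubes of $\cE_J^2$ are disjoint, and each of its $N$ levels has $\pi$-measure $1/N$. Thus the sequences $\{\ell(Q)^{\alpha\delta}\chi_{\cE_J^i}(Q)\}_Q$ have quasi-norms in $\la(\alpha,\beta)$ comparable to $1$, $N^{\sigma-\alpha}$ and, if $\delta=n$, $J^\beta$. The weight generated by the unit mass at $[0,1)^n$ now gives the upper bounds.

Let $\delta\ge d$. Then $\pi(P)\le2\min\{1,\ell(P)^\delta\}\le2\ell(P)^d$ for every cube $P$. By \eqref{2.2}, $\int\sup_{Q\ni z}W_Q\,d\pi(z)\le2$ for every $W\in\cW_d$. Hence the union of the cubes with $W_Q>8$ has $\pi$-measure at most $1/4$. Discard these cubes. On the remaining cubes of $\cE_J^i$, any $y$ in the definition of $\|x_J^i\|_X$ satisfies $y_Q\ge8^{-\gamma}\ell(Q)^{\alpha\delta}$.

In $\cE_J^1$, at least three quarters of the cubes remain. In $\cE_J^2$, at least half of the levels retain at least half of their cubes. In $\cE_J^3$, with $\delta=n$, every point in a set of Lebesgue measure at least $3/4$ retains all its $J$ cubes. The three lower bounds follow.
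\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
(i) By Theorem \ref{t2.1} and Remark \ref{r2.2}, it suffices to consider $\|\cdot\|_*$. If this quasi-norm is $\kappa$-normable, parts (i) and (ii) of Lemma \ref{l3.1} give $1/\kappa\ge\gamma+\max\{\alpha,\sigma\}$. Part (iii) with $\delta=n$ gives $1/\kappa\ge\beta$, because $x_J^3=\sum_{j=1}^Jx_j^1$.

Conversely, assume the condition on $\kappa$. Take finitely many nonzero sequences $t_i$, normalized so that the numbers $\varepsilon_i=\|t_i\|_*^\kappa$ have sum $1$. Since $|\sum_it_i|\le t:=(\sum_i|t_i|^\kappa)^{1/\kappa}$, it suffices to prove $\|t\|_*\ls1$. Choose $W_i\in\cW_d$ with $\|t_iW_i^{-\gamma}\|_{\da}\le2\|t_i\|_*$, and put
$$W=\sum_i\varepsilon_iW_i\in\cW_d,\qquad y_i=|t_i|(\varepsilon_iW_i)^{-\gamma},\qquad\frac1\xi=\frac1\kappa-\gamma.$$
Then $0<\xi\le p$ and $\sum_i\|y_i\|_{\da}^\xi\le2^\xi$.

If $A=B$, then also $\xi\le q$. H\"older's inequality gives $t\le W^\gamma(\sum_iy_i^\xi)^{1/\xi}$, and Minkowski's inequality gives $\|t\|_*\le2$.

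If $A=F$, apply Lemma \ref{l2.1} to $W$. Put $w_{i,k}(x)=\sup\{\varepsilon_i(W_i)_Q:x\in Q\in\cC_k\}$, with $\sup\emptyset=0$. All the $W_i$ increase as $Q$ shrinks, so
$$\sum_iw_{i,k}(x)=\sup\{W_Q:x\in Q\in\cC_k\}\le4^{k+1}.$$
Since $\kappa\le q$, the inequalities of Minkowski and H\"older give, pointwise,
$$G(t\chi_{\cC_k})\le\Big(\sum_iw_{i,k}^{\gamma\kappa}G(y_i\chi_{\cC_k})^\kappa\Big)^{1/\kappa}\le4^{(k+1)\gamma}\Big(\sum_iG(y_i\chi_{\cC_k})^\xi\Big)^{1/\xi}.$$
We divide by $4^{k\gamma}$ and take the $\ell^p(L^p)$ quasi-norm. By \eqref{2.3}, Lemma \ref{l2.1}(ii) and Minkowski's inequality with $\xi\le p$,
$$\|t\|_*\ls\|t\oW^{-\gamma}\|_{\df}\ls\Big[\sum_i\Big(\sum_k\|y_i\chi_{\cC_k}\|_{\df}^p\Big)^{\xi/p}\Big]^{1/\xi}\sim\Big[\sum_i\|y_i\|_{\df}^\xi\Big]^{1/\xi}\ls1.$$

(ii) A block $b$ on $P$ satisfies $\|b\|_*\le1$, as the weight generated by the unit mass at $P$ shows. By the proof of (i) with $\kappa=v$, and by \eqref{2.9}, we have $\|\sum_m|c_mb_m|\,\|_*\ls\|\{c_m\}\|_{\ell^v}$. Applying $T_\psi$ proves one direction. The sums may be rearranged because of the absolute convergence shown in Step 1 of the proof of Theorem \ref{t2.1}.

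For the other direction, let $t=S_\varphi f$. Choose $W\in\cW_d$ so that $y=t\oW^{-\gamma}$ satisfies $\|y\|_{\df}\ls\|f\|_{\FH}$. For $P\in\cR$, the sequence $t\chi_{\cC(P)}$ is $c_P$ times a block, where
$$c_P=|P|^\tau\|t\chi_{\cC(P)}\|_{\df}=\big(\oW_P\ell(P)^d\big)^{1/r}\|y\chi_{\cC(P)}\|_{\df}.$$
These sequences sum to $t$. H\"older's inequality, \eqref{2.3} and \eqref{2.4} give $\|\{c_P\}\|_{\ell^v}\ls\|y\|_{\df}$, which completes the proof.
\end{proof}

\begin{remark}\label{r3.1}
For the original spaces with $\tau>0$, the largest possible $\kappa$ is given by
$$\frac1\kappa=1+\Big|\frac1p-\frac1q\Big|\quad\text{if }A=B,\qquad\frac1\kappa=1+\Big(\frac1p-\frac1q\Big)_+\quad\text{if }A=F.$$
The separated cubes in Lemma \ref{l3.1}(ii), which show that $\kappa$ cannot be larger, are the example of \cite[Lemma 2.5]{ysy} with a different normalization. Decompositions of the associated tent spaces with $\ell^1$ coefficients appear in \cite{dx,yy1,yy2}. The use of level sets for this purpose goes back to Coifman, Meyer and Stein \cite{cms}.
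\end{remark}

\section{Embedding theorems}

We now consider two spaces $(A_i)\dot H^{s_i,\tau_i}_{p_i,q_i;r_i}$, $i\in\{0,1\}$, where $A_0,A_1\in\{B,F\}$ may differ. Each space either has indices as in Definition \ref{d1.1} or is classical, with $\tau_i=0$, $r_i=\infty$ and $d_i=n$. With the notation \eqref{3.1}, put
$$\Delta(\delta)=\gamma_0d_0-\gamma_1d_1+\delta(\alpha_0-\alpha_1),\qquad\Delta=\min\{\Delta(d_1),\Delta(n)\}.$$

\begin{theorem}\label{t4.1}
The embedding $(A_0)\dot H^{s_0,\tau_0}_{p_0,q_0;r_0}\emb(A_1)\dot H^{s_1,\tau_1}_{p_1,q_1;r_1}$ holds if and only if all of the following conditions hold:
\begin{itemize}
\item[\rm(E1)] $s_0-n/p_0-n\tau_0=s_1-n/p_1-n\tau_1$;
\item[\rm(E2)] $\alpha_0+\gamma_0\ge\alpha_1+\gamma_1$ and $\sigma_0+\gamma_0\ge\sigma_1+\gamma_1$;
\item[\rm(E3)] $\Delta\ge0$;
\item[\rm(E4)] if $\Delta=0$, then $\sigma_0-\alpha_0\ge\sigma_1-\alpha_1$;
\item[\rm(E5)] if $s_0=s_1$, then $q_0\le q_1$.
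\end{itemize}
\end{theorem}

The proof uses some classical facts. The lattice $\lb(\alpha,\beta)$ grows when $\alpha$ or $\beta$ decreases, and $\lf(\alpha,\beta)$ grows when $\beta$ decreases. By Minkowski's inequality, $\lb(\alpha,\beta)\emb\lf(\alpha,\beta)$ if $\beta\ge\alpha$, and the opposite embedding holds if $\beta\le\alpha$. Franke's embedding \cite{fr} states that
\begin{equation}\label{4.1}
\lb(\alpha+\varepsilon,\alpha)\emb\lf(\alpha,\beta)\qquad(\alpha,\varepsilon>0,\ \beta\ge0).
\end{equation}
This sequence version is proved in \cite{vy} for cubes of side length at most $1$. Dilation and monotone convergence extend it to all cubes.

We also need the following rules for the operation $M_d^\gamma$. Part (iv) is a discrete factorization of the kind found by Cohn and Verbitsky \cite{cv} for tent spaces.

\begin{lemma}\label{l4.1}
Let $d,d',d''\in(0,n]$, let $\alpha>0$, let all other indices be nonnegative, and let $Y$ be a quasi-normed lattice of sequences.
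\begin{itemize}
\item[\rm(i)] $M_d^{\gamma'}M_d^{\gamma''}Y\emb M_d^{\gamma'+\gamma''}Y$.
\item[\rm(ii)] $M_d^\gamma Y\emb M_{d'}^{\gamma'}M_{d''}^{\gamma''}Y$ if $\gamma'+\gamma''\le\gamma$ and $\gamma'd'+\gamma''d''\le\gamma d$.
\item[\rm(iii)] $\lb(\alpha+\gamma,\beta+\gamma)\emb M_d^\gamma\lb(\alpha,\beta)$ and $M_n^\gamma\lb(\alpha,\beta)\emb\lb(\alpha+\gamma,\beta)$.
\item[\rm(iv)] $M_n^\gamma\lf(\alpha,\beta)=\lf(\alpha+\gamma,\beta)$, with equivalent quasi-norms.
\item[\rm(v)] $M_d^\gamma\lf(\alpha,\beta)\emb M_{d'}^\gamma\lf(\alpha,\beta')$ for all $\beta,\beta'$, if $\gamma>0$ and $d'<d$.
\item[\rm(vi)] $M_d^\gamma\lb(\alpha,\beta)\emb M_{d'}^{\gamma'}\lb(\alpha+\eta,\beta+\gamma-\gamma')$ if $\gamma'+\eta\le\gamma$ and $\gamma'd'+\eta n<\gamma d$.
\end{itemize}
In this lemma and in the proof of Theorem \ref{t4.1}, primes do not denote conjugate exponents.
\end{lemma}

\begin{proof}
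Part (i) follows by averaging the two weights. In the other parts we may assume $\gamma>0$.

(iii) Let $x\ge0$ have quasi-norm $1$ in $\lb(\alpha+\gamma,\beta+\gamma)$, and put $U_j=\|\{x_Q\}_{Q\in\cD_j}\|_{\ell^{1/(\alpha+\gamma)}}$. For $Q\in\cD_j$ with $x_Q>0$, define
$$\lambda_Q=U_j^{1/(\beta+\gamma)}(x_Q/U_j)^{1/(\alpha+\gamma)},\qquad y_Q=U_j^{\beta/(\beta+\gamma)}(x_Q/U_j)^{\alpha/(\alpha+\gamma)},$$
and let both be zero elsewhere. Then $\sum_Q\lambda_Q=1$, $\|y\|_{\lb(\alpha,\beta)}=1$ and $x=\lambda^\gamma y$. The weight generated by $\lambda$ satisfies $\lambda_Q\le\ell(Q)^dW_Q$, which proves the first embedding. The second follows from H\"older's inequality, because $\sum_{Q\in\cD_j}|Q|W_Q\le1$ for $W\in\cW_n$.

(iv) For $W\in\cW_n$ we have $\int\sup_{Q\ni z}W_Q\,dz\le1$. So H\"older's inequality embeds the left side in the right side. Conversely, let $x\ge0$ have quasi-norm $1$ in $\lf(\alpha+\gamma,\beta)$. Put $u_Q=|Q|^{-\alpha-\gamma}x_Q$, and form $G_Q$ and $G$ from $u$ as in Section 2, with $q=1/\beta$. Thus $\int G^{1/(\alpha+\gamma)}=1$. Let $W_Q=G_Q^{1/(\alpha+\gamma)}$. Then $W_Q\le1/|Q|$, and telescoping gives $\sum_Q|Q|(W_Q-W_{\widehat Q})=1$. Hence $W\in\cW_n$.

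With $\vartheta=\gamma/(\alpha+\gamma)<1$, we have $x_Q=(|Q|W_Q)^\gamma y_Q$, where $y_Q=|Q|^\alpha u_QG_Q^{-\vartheta}$. For $q<\infty$,
$$\sum_{Q\ni z}(u_QG_Q^{-\vartheta})^q=\sum_{Q\ni z}\frac{G_Q^q-G_{\widehat Q}^q}{G_Q^{q\vartheta}}\le\int_0^{G(z)^q}\frac{du}{u^\vartheta}\ls G(z)^{q(1-\vartheta)}.$$
For $q=\infty$, we have directly $u_QG_Q^{-\vartheta}\le G(z)^{1-\vartheta}$. Since $(1-\vartheta)/\alpha=1/(\alpha+\gamma)$, it follows that $\|y\|_{\lf(\alpha,\beta)}\ls1$.

For the remaining parts, suppose that $|x_Q|\le(\ell(Q)^dW_Q)^\gamma y_Q$ with $W\in\cW_d$, and apply Lemma \ref{l2.1}. The sequence $x$ vanishes outside $\bigcup_{P\in\cR}\cC(P)$, so we restrict all sequences to this set. Put $\lambda_P=\oW_P\ell(P)^d/3$ for $P\in\cR$. For $\delta\in(0,n]$, put
$$m_\delta(Q)=\lambda_P\big(\ell(Q)/\ell(P)\big)^\delta\qquad(Q\in\cC(P)).$$
By \eqref{2.3}, $\sum_P\lambda_P\le1$ and $|x|\le(12m_d)^\gamma y$. Moreover, $m_\delta(Q)\le\ell(Q)^\delta W'_Q$, where $W'\in\cW_\delta$ is generated by $\lambda$.

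(ii) The assumptions give $m_d^\gamma\le m_{d'}^{\gamma'}m_{d''}^{\gamma''}$.

(v) We have $m_d^\gamma y=m_{d'}^\gamma y'$, where $y'_Q=(\ell(Q)/\ell(P))^{\gamma(d-d')}y_Q$ on $\cC(P)$. Summing a geometric series at each point gives
$$\|y'\chi_{\cC(P)}\|_{\lf(\alpha,\beta')}\ls\|y\chi_{\cC(P)}\|_{\lf(\alpha,0)}\le\|y\chi_{\cC(P)}\|_{\lf(\alpha,\beta)}.$$
Two applications of \eqref{2.4} now give $\|y'\|_{\lf(\alpha,\beta')}\ls\|y\|_{\lf(\alpha,\beta)}$.

(vi) We have $m_d^\gamma=m_{d'}^{\gamma'}z$, where $z_Q=\lambda_P^{\gamma-\gamma'}(\ell(Q)/\ell(P))^{\gamma d-\gamma'd'}$ on $\cC(P)$. Since $\eta\le\gamma-\gamma'$, the sequence $\{\lambda_P^{\gamma-\gamma'}\}_{P\in\cR}$ has quasi-norm at most $1$ in $\lb(\eta,\gamma-\gamma')$. Each $P$ has $2^{kn}$ subcubes with $\ell(Q)=2^{-k}\ell(P)$. So the corresponding part of $z$ has quasi-norm at most $2^{-k(\gamma d-\gamma'd'-\eta n)}$ in the same lattice. Summing over $k\ge0$ gives $\|z\|_{\lb(\eta,\gamma-\gamma')}\ls1$. H\"older's inequality applied to $zy$ completes the proof.
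\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
By Theorem \ref{t2.1}, Remark \ref{r2.2} and \eqref{2.9}, the embedding is equivalent to the embedding of the sequence spaces. By \eqref{3.2} and Lemma \ref{l3.1}(i), testing on single cubes of all sizes shows that (E1) is necessary. Assume (E1) from now on. Then the normalization in \eqref{3.2} is the same for both spaces, and $s_0-s_1=\Delta(n)$. We must decide when $X_0\emb X_1$, where
$$X_i=M_{d_i}^{\gamma_i}Y_i,\qquad Y_i=\la_i(\alpha_i,\beta_i).$$

\emph{Necessity.} Lemma \ref{l3.1}(ii) gives (E2). Let $\delta\in\{d_1,n\}$. The sequences of Lemma \ref{l3.1}(iii) for $X_0$ are those for $X_1$ multiplied by $\ell(Q)^{\Delta(\delta)}$. The upper bounds apply in $X_0$, and the lower bounds apply in $X_1$ because $\delta\ge d_1$. The first sequence gives $2^{-J\Delta(\delta)}\ls1$ for all $J$, which is (E3). If $\Delta(\delta)=0$, the second gives $N^{\sigma_1-\alpha_1}\ls N^{\sigma_0-\alpha_0}$, which is (E4). If $\Delta(n)=0$, the third gives $J^{\beta_1}\ls J^{\beta_0}$, which is (E5).

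\emph{Sufficiency, Case 1: $\Delta>0$.} We first reduce to two lattices of type $\lb$ by enlarging $X_0$ and shrinking $X_1$. Each change preserves (E2) and $\Delta>0$, provided that $\varepsilon>0$ is small.

Suppose that $A_0=F$. If $\gamma_0=0$, use Lemma \ref{l4.1}(iv) to rewrite $X_0$ as $M_n^\varepsilon\lf(\alpha_0-\varepsilon,\beta_0)$. We may thus assume $\gamma_0>0$. By Lemma \ref{l4.1}(v) and the identity $\lf(\alpha,\alpha)=\lb(\alpha,\alpha)$, we may replace $X_0$ by $M_{d_0-\varepsilon}^{\gamma_0}\lb(\alpha_0,\alpha_0)$.

Suppose that $A_1=F$. If $d_1<n$, then $\gamma_1>0$, and Lemma \ref{l4.1}(v) lets us replace $X_1$ by $M_{d_1+\varepsilon}^{\gamma_1}\lb(\alpha_1,\alpha_1)$. If $d_1=n$, Lemma \ref{l4.1}(iv) and \eqref{4.1} let us replace $X_1$ by $\lb(\alpha_1+\gamma_1+\varepsilon,\alpha_1+\gamma_1)$. This last change turns $\Delta$ into $\Delta-n\varepsilon>0$. That inequality implies the new first condition in (E2), since $d_0\le n$. The second condition in (E2) is unchanged.

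Now let both lattices be of type $\lb$. Put
$$\eta=(\alpha_1-\alpha_0)_+,\qquad\xi=\min\{(\alpha_0-\alpha_1)_+,\gamma_1\},\qquad\gamma'=\gamma_1-\xi.$$
By (E2), $\gamma'+\eta\le\gamma_0$. The number $\gamma'd_1+\eta n$ equals $\gamma_0d_0-\Delta$ if $\alpha_0-\alpha_1\le\gamma_1$, and equals $0$ otherwise. Hence
$$X_0\emb M_{d_1}^{\gamma'}\lb(\alpha_0+\eta,\beta_0+\gamma_0-\gamma')\emb M_{d_1}^{\gamma'}\lb(\alpha_1+\xi,\beta_1+\xi)\emb X_1.$$
The first embedding is Lemma \ref{l4.1}(vi) if $\gamma_0>0$, and is an identity if $\gamma_0=0$. The second follows from (E2) and monotonicity. The third follows from parts (iii) and (i) of Lemma \ref{l4.1}.

\emph{Sufficiency, Case 2: $\Delta=0$.} Unless $A_0=A_1=B$, condition (E4) gives
\begin{equation}\label{4.2}
Y_0\emb\lf(\alpha_0,\beta_0),\qquad\lf(\alpha_1,\beta_1)\emb Y_1.
\end{equation}

Suppose first that $\eta=\alpha_1-\alpha_0\ge0$. Then $\Delta(n)=0$, so $s_0=s_1$ and $\beta_0\ge\beta_1$. Also $\gamma_1+\eta\le\gamma_0$ and $\gamma_1d_1+\eta n=\gamma_0d_0$. Lemma \ref{l4.1}(ii) gives $X_0\emb M_{d_1}^{\gamma_1}M_n^\eta Y_0$. It remains to see that $M_n^\eta Y_0\emb Y_1$. If $A_0=A_1=B$, this follows from Lemma \ref{l4.1}(iii). Otherwise it follows from \eqref{4.2} and Lemma \ref{l4.1}(iv).

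Suppose next that $\xi=\alpha_0-\alpha_1>0$. Then $\Delta(d_1)=0$, that is, $\gamma_0d_0=(\gamma_1-\xi)d_1$. Together with (E2), this gives $0\le\gamma_1-\xi\le\gamma_0$. Lemma \ref{l4.1}(ii) gives $X_0\emb M_{d_1}^{\gamma_1-\xi}Y_0$. By Lemma \ref{l4.1}(i), it remains to see that $Y_0\emb M_{d_1}^\xi Y_1$. If $A_0=A_1=B$, then (E4) reads $\beta_0\ge\beta_1+\xi$, and Lemma \ref{l4.1}(iii) applies. Otherwise, \eqref{4.2} and Lemma \ref{l4.1}(iv) give
$$Y_0\emb M_n^\xi\lf(\alpha_1,\beta_0)\emb M_{d_1}^\xi\lf(\alpha_1,\beta_1)\emb M_{d_1}^\xi Y_1.$$
If $d_1<n$, the middle embedding is Lemma \ref{l4.1}(v). If $d_1=n$, then $s_0=s_1$, and it follows from (E5). This finishes the proof.
\end{proof}

When $\tau_0=\tau_1=0$, Theorem \ref{t4.1} reduces to the classical embeddings of Sobolev, Jawerth and Franke. For the original Triebel-Lizorkin-Hausdorff spaces it has the following consequence.

\begin{corollary}\label{c4.1}
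Let $1<p_0<p_1<\infty$, $q_0,q_1\in(1,\infty)$, $r_i=(\max\{p_i,q_i\})'$, $0<\tau\le\min\{1/r_0,1/r_1\}$ and $s_0-n/p_0=s_1-n/p_1$. Then
$$F\dot H^{s_0,\tau}_{p_0,q_0}(\rn)\emb F\dot H^{s_1,\tau}_{p_1,q_1}(\rn)\quad\text{if and only if}\quad\Big(\frac1{p_0}-\frac1{q_0}\Big)_+\ge\Big(\frac1{p_1}-\frac1{q_1}\Big)_+.$$
\end{corollary}

\begin{proof}
Here (E1) holds, $s_0>s_1$ and $\Delta=d_1(1/p_0-1/p_1)>0$. Only (E2) remains, and $\sigma_i+\gamma_i=\alpha_i+\gamma_i=1+(1/p_i-1/q_i)_+$.
\end{proof}

\begin{remark}\label{r4.1}
The condition in Corollary \ref{c4.1} can be written as $r_0\le r_1+(1/p_0-1/p_1)r_0r_1$. This is the necessary condition of \cite[Proposition 2.3(ii)]{ysy}, so the question in \cite[Remark 2.3]{ysy} has an affirmative answer. The sufficient condition in \cite[Proposition 2.2(ii)]{ysy} is $r_0\le r_1$. For example, if $q_0=q_1=2\le p_0<p_1$, that condition fails but the embedding holds.
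\end{remark}

\end{document}
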